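\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\vac}{\left| 0 \right>}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\cur}{\mathrm{cur}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}

\title[Free generators of supersymmetric $W$-algebras]
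{Free generators of supersymmetric $W$-algebras via contractible pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Molev, Ragoucy and Suh on free
generating sets of supersymmetric $W$-algebras, for an arbitrary level.
We show that a triangular change of generators turns the BRST complex
into a Koszul complex. The only homological tool is the contracting
homotopy of that complex.
\end{abstract}

\maketitle

\section{Introduction}

Feigin and Frenkel~\cite{FF} realized the principal $W$-algebras as the
cohomology of a BRST complex, and Kac, Roan and Wakimoto~\cite{KRW} extended
this construction to even nilpotent elements of Lie superalgebras.
A reduction in superspace, which starts from an odd nilpotent element $f$ of a
subalgebra $\mathfrak{osp}(1|2)\subset\g$, is due to Madsen and
Ragoucy~\cite{MR}. Molev, Ragoucy and Suh~\cite{MRS} formulated it in the
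language of supersymmetric vertex algebras of Heluani and Kac~\cite{HK}. Their
main result \cite[Thm.~4.11]{MRS} says that the resulting algebra
$W(\bar\g,f,k)$ has free generators indexed by a basis of $\Ker\ad f$, with
prescribed leading terms.

The proof in \cite{MRS} splits the complex into two factors, applies the
K\"unneth lemma, and handles each factor by the theory of good filtered
complexes of nonlinear Lie conformal algebras, to be adapted from De Sole and
Kac~\cite[Sec.~4]{DK}. The other proofs known to us, here and for ordinary
$W$-algebras, also compute the cohomology of a leading part of the
differential and then return to the full differential by a spectral sequence;
see \cite{dBT,MR}, \cite[Ch.~15]{FB}, \cite[Thm.~4.1]{KW} and \cite{A}.

In this paper we work with the full differential $Q$ throughout. For $x$ in
a complement of $\Ker\ad f$ in $\bigoplus_{j\leqslant0}\g(j)$, we take the
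image $QJ_x$ of the current $J_x$ as a generator, in place of the ghost which
is its leading term. On symmetrized products of pairs of the form $(y,Qy)$,
the operator $Q$ is exactly the Koszul differential. Its contracting homotopy
then does both jobs: it corrects the remaining currents to cocycles, one
conformal weight at a time, and it shows that the monomials in these cocycles
form a basis of the cohomology. No spectral sequence, K\"unneth formula or
theory of nonlinear Lie conformal algebras is needed. The outcome is
Theorem~\ref{thm:main}, which contains \cite[Thm.~4.11]{MRS} and also describes
the complex itself.

The homological argument consists of Lemma~\ref{lem:pairs} and
Section~\ref{subsec:gen}. The rest of the paper fixes notation and proves the
necessary BRST identities, which are largely left to direct calculation in
\cite{MRS}. We obtain both $Q^2=0$ and the formula for $QJ_a$ from one identity
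for the Chevalley--Eilenberg differential. No result of \cite{MRS} is assumed.

Several ingredients are borrowed. The currents $J_a$ and the removal of the
pairs formed by the antighosts go back to de Boer and Tjin~\cite{dBT} and are
used in \cite{MR,KW,MRS}. That symmetrization is a map of complexes was observed
by Quillen~\cite[App.~B]{Q}. It enters the theory of $W$-algebras in
\cite[Lemma~3.2]{KW}, whose proof is credited there to E.~Frenkel. Our induction
imitates Sullivan's decomposition of a free differential algebra into a minimal
and a contractible factor \cite[Thm.~14.9]{FHT}, and the elimination of
contractible pairs is a familiar device in gauge theory~\cite{BBH}. Our
contribution is to combine these ideas so that they dispose of the whole quantum
complex.

\section{Supersymmetric vertex algebras}

We collect here the general facts to be used; see \cite{K,BK,HK}.
Elements are assumed to have a definite parity. In exponents of $-1$ we write
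$x$ for the parity $p(x)$.

\subsection{Notation and basic rules}
A \emph{supersymmetric vertex algebra} is a vertex superalgebra $V$ with an odd
derivation $S$ of all products $x_{(j)}y$, such that $S^2$ is the translation
operator $T$. Its $\Lambda$-bracket is
\[
[x_\Lambda y]=[Sx\,_\lambda\, y]+\chi\,[x_\lambda y],
\]
where $\chi$ is odd and $\chi^2=-\lambda$. A comparison with the definition in
\cite{HK} can be found in \cite[Sec.~2]{S}. We write $xy$ for the normally
ordered product $x_{(-1)}y$, and longer products are nested from right to left.
Set
\[
\{x,y\}=x_{(0|0)}y=(Sx)_{(0)}y .
\]
The operator $\{x,\cdot\,\}$ is a derivation of all products. It has parity
$p(x)+1$, supercommutes with $S$, and satisfies
\begin{equation}\label{jacobi}
\big[\{x,\cdot\,\},\{y,\cdot\,\}\big]=(-1)^{x+1}\{\{x,y\},\cdot\,\}.
\end{equation}
We need skew-symmetry in the following case: for $s,t\in V$,
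\begin{equation}\label{skew}
[x_\Lambda y]=s+\chi t\quad\Longrightarrow\quad
[y_\Lambda x]=(-1)^{xy}(s-St-\chi t).
\end{equation}
The Wick formula reads
\[
[x_\Lambda yz]=[x_\Lambda y]z+(-1)^{(x+1)y}y[x_\Lambda z]
+\sum_{j\geqslant1}\frac{\lambda^j}{j!}[x_\Lambda y]_{(j-1)}z,
\]
and the commutator formula for modes gives
\begin{equation}\label{comm}
[x_{(-1)},y_{(-1)}]=z_{(-1)},\qquad
z=\sum_{j\geqslant0}\frac{(-1)^j}{(j+1)!}\,T^{j+1}(x_{(j)}y).
\end{equation}

\subsection{Free generators}
An \emph{ordered monomial} in a totally ordered set of elements is a product
$y_1\cdots y_n$ with $y_1\leqslant\dots\leqslant y_n$ and no odd factor
repeated. Elements $w_1,\dots,w_r$ \emph{freely generate} $V$ as a differential
algebra if the ordered monomials in the $S^mw_i$, $m\geqslant0$, form a basis
of $V$.

Let $\Rc$ be a free $\C[S]$-module such that $\Rc\oplus\C$ is a supersymmetric
Lie conformal algebra, with $\C$ central. Denote by $V(\Rc)$ its enveloping
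vertex algebra, with $1\in\C$ identified with the vacuum $\vac$. The
Poincar\'e--Birkhoff--Witt theorem states that the ordered monomials in any
ordered basis of $\Rc$ form a basis of $V(\Rc)$. By \eqref{comm}, the graded
space associated with the filtration of $V(\Rc)$ by the length of products is
therefore the free supercommutative algebra $\Sym(\Rc)$, and $x_{(-1)}$ induces
multiplication by $x\in\Rc$. If all brackets on $\Rc$ are scalar, the operators
$x_{(-1)}$ supercommute and $V(\Rc)$ itself is identified with $\Sym(\Rc)$ in
this way.

\section{Contractible pairs}

For a superspace $X$, let $\delta X$ be a copy of $X$ with reversed parity. The
\emph{Koszul complex} is $K(X)=\Sym(X\oplus\delta X)$. It carries two odd
derivations
\[
\delta:\ x\mapsto\delta x\mapsto0,\qquad\quad \eta:\ \delta x\mapsto x\mapsto0
\qquad(x\in X).
\]

Let $V$ be a vertex superalgebra with an odd derivation $Q$ such that $Q^2=0$,
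and let $X$ and $M$ be sub-superspaces of $V$. For $x\in X$ put $\hat x=x$ and
$\widehat{\delta x}=Qx$. Define $\sigma:K(X)\otimes M\to V$ by
\[
\sigma(y_1\cdots y_n\otimes\mu)=\frac1{n!}\sum_{\tau\in\mathfrak S_n}
\pm\,\hat y_{\tau(1)}\cdots\hat y_{\tau(n)}\,\mu,
\qquad y_i\in X\oplus\delta X,\quad \mu\in M,
\]
where $\pm$ is the sign of the permutation induced on the odd factors.

\begin{lemma}\label{lem:pairs}
Suppose that $QM\subset M$, and equip $K(X)\otimes M$ with the differential
$\partial(y\otimes\mu)=\delta y\otimes\mu+(-1)^y\,y\otimes Q\mu$.
\begin{enumerate}
\item We have $Q\sigma=\sigma\partial$.
\item Let $z$ be a cocycle, and let $z_n$ be its component of polynomial degree
$n$ in the first factor. Then
\[
z=z_0+\partial\sum_{n\geqslant1}\frac1n\,\eta z_n .
\]
\end{enumerate}
Hence, if $\sigma$ is injective, the inclusion of $M$ into the image of $\sigma$
induces an isomorphism in cohomology.
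\end{lemma}

\begin{proof}
The map $y_1\otimes\dots\otimes y_n\otimes\mu\mapsto\hat y_1\cdots\hat y_n\mu$
commutes with the differentials by the Leibniz rule. So does the symmetrizer on
$(X\oplus\delta X)^{\otimes n}$. This proves (1).

The derivation $\delta\eta+\eta\delta$ is the identity on $X\oplus\delta X$, so
$\partial\eta+\eta\partial$ is multiplication by $n$ in polynomial degree $n$.
Since $\partial$ preserves this degree, each $z_n$ is a cocycle, and (2)
follows. The last assertion holds because the part of degree zero is the
complex $M$.
\end{proof}

\section{BRST cohomology}

\subsection{BRST complex}
Let $\g$ be a finite-dimensional Lie superalgebra with a nondegenerate even
supersymmetric invariant form $(\,|\,)$, and let $k\in\C$. Fix a subalgebra
$\mathfrak{osp}(1|2)\subset\g$, with its $\mathfrak{sl}_2$-triple
$(e_{\rm ev},h,f_{\rm ev})$. Write $\g=\bigoplus_{j\in\frac12\Z}\g(j)$ for the
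eigenspace decomposition of $\frac12\ad h$, and let $f\in\g(-\frac12)$ be a
nonzero odd element of this subalgebra. Set
\[
\n=\bigoplus_{j>0}\g(j),\qquad \p=\bigoplus_{j\leqslant0}\g(j),\qquad
\n_-=\bigoplus_{j<0}\g(j).
\]
Let $\pi_+$ and $\pi_-$ be the projections of $\g=\n\oplus\p$ onto $\n$ and
$\p$. All bases in $\g$ are taken homogeneous for parity and for the grading.

The operator $(\ad f)^2$ is a nonzero multiple of $\ad f_{\rm ev}$. By the
representation theory of $\mathfrak{sl}_2$, the latter map $\g(j)\to\g(j-1)$ is
injective for $j\geqslant\frac12$ and surjective for $j\leqslant\frac12$. Hence
\begin{equation}\label{good}
\Ker\ad f\subset\p,\qquad [f,\p]=\n_- .
\end{equation}

Choose bases $\{u_\alpha\}$ of $\n$ and $\{u^\alpha\}$ of $\n_-$ with
$(u^\alpha|u_\beta)=\delta_{\alpha\beta}$. In exponents, $\alpha$ stands for
$p(u_\alpha)$. The \emph{BRST complex} is
\[
C=V(\Rc_\cur)\otimes V(\Rc_\ch).
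\]
Here $\Rc_\cur$ is the free $\C[S]$-module on the currents $\bar a$, $a\in\g$,
and $\Rc_\ch$ is the free $\C[S]$-module on the ghosts $\psi_n$, $n\in\n$, and
$\phi^b$, $b\in\n_-$. These symbols are linear in $a$, $n$, $b$ and have
parities $p(a)+1$, $p(n)$, $p(b)+1$. Their nonzero brackets are
\[
[\bar a_\Lambda\bar b]=(-1)^{a(b+1)}\overline{[a,b]}+k\chi(a|b),\qquad
[\psi_{n\,\Lambda}\,\phi^b]=[\phi^b{}_\Lambda\,\psi_n]=(-1)^{n+1}(b|n).
\]
The elements $\phi_n$ and $\phi^{\bar b}$ of \cite{MRS} are our
$(-1)^{n+1}\psi_n$ and $\phi^b$. Write $\phi^\alpha=\phi^{u^\alpha}$, and extend
the notation to all $a\in\g$ by $\psi_a=\psi_{\pi_+a}$ and
$\phi^a=\sum_\alpha(a|u_\alpha)\phi^\alpha$.

The ordinary $\lambda$-brackets between the $\psi_n$ and $\phi^b$ all vanish.
Their products therefore span an associative supercommutative algebra $G$, the
polynomial superalgebra on the $\psi_{u_\alpha}$ and $\phi^\alpha$. The last sum
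in the Wick formula vanishes on $G$, and together with \eqref{skew} this gives
\begin{equation}\label{classical}
[x_\Lambda y]=\{x,y\}\in G\qquad\text{for}\quad x,y\in G.
\end{equation}
Let $B\subset G$ be the algebra of polynomials in the $\phi^\alpha$. Put
$\omega^{\alpha\beta}=(-1)^\beta\phi^\alpha\phi^\beta$, so that
\begin{equation}\label{omega}
\omega^{\beta\alpha}=-(-1)^{\alpha\beta}\omega^{\alpha\beta}.
\end{equation}
Define an even element $d$ and an odd derivation $Q$ of $C$ by
\begin{equation}\label{d}
d=\sum_\alpha\bar u_\alpha\phi^\alpha-\phi^f
+\frac12\sum_{\alpha,\beta}\psi_{[u_\alpha,u_\beta]}\,\omega^{\alpha\beta},
\qquad Q=\{d,\cdot\,\}.
\end{equation}

\begin{proposition}\label{prop:Q}
For $a\in\g$ and $n\in\n$ we have
\begin{gather}
Q\bar a=(-1)^{a+1}\sum_\alpha\overline{[u_\alpha,a]}\,\phi^\alpha-kS\phi^a,
\label{Qa}\\
Q\psi_n=\bar n-(f|n)+(-1)^n\sum_\alpha\psi_{[u_\alpha,n]}\phi^\alpha,
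\label{Qpsi}\\
\sum_\gamma(-1)^{\gamma+1}u_\gamma\otimes Q\phi^\gamma
=\frac12\sum_{\alpha,\beta}[u_\alpha,u_\beta]\otimes\omega^{\alpha\beta}.
\label{Qphi}
\end{gather}
\end{proposition}

\begin{proof}
We have
$[\bar a_\Lambda d]=(-1)^{a+1}\sum_\alpha\overline{[u_\alpha,a]}\phi^\alpha
+k\chi\phi^a$, so \eqref{skew} gives \eqref{Qa}. For a ghost $x$ we have
$Qx=\{x,d\}$ by \eqref{classical} and \eqref{skew}, and this is found from the
Leibniz rule. If $x=\phi^\gamma$, only the factor $\psi$ of the cubic term
contributes, which gives \eqref{Qphi}.

If $x=\psi_n$, the first two terms of $d$ contribute $\bar n-(f|n)$. The two
factors of $\omega^{\alpha\beta}$ contribute equally by \eqref{omega}. For
$n=u_\beta$, the second of them yields $\psi_{[u_\alpha,n]}\phi^\alpha$ with the
sign $(-1)^\beta(-1)^{(\beta+1)(\beta+1)}(-1)^{\beta+1}=(-1)^n$.
\end{proof}

\begin{remark}
In the notation of \cite{MRS}, the cubic term of \eqref{d} is
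$\frac12\sum(-1)^{p(\bar\alpha)p(\beta)}\phi_{[u_\alpha,u_\beta]}
\phi^\beta\phi^\alpha$. The sign is printed as $(-1)^{p(\alpha)p(\bar\beta)}$ in
\cite[(4.1)]{MRS}, apparently by a misprint. Formulas \eqref{Qa}--\eqref{Qphi}
are the values of $Q$ on generators given in \cite[Prop.~4.1]{MRS}, so our
differential is the one used there.
\end{remark}

By \eqref{Qphi} we have $QB\subset B$. Introduce the Chevalley--Eilenberg
differential of $\n$ with coefficients in $\g$, which acts on $\g\otimes B$ by
\[
D(a\otimes s)=(-1)^{a+1}\Big(\sum_\alpha[u_\alpha,a]\otimes\phi^\alpha s
+a\otimes Qs\Big).
\]
Define linear maps $\iota,\psi,\epsilon,\kappa:\g\otimes B\to C$ by sending
$a\otimes s$ to
\[
\bar a\,s,\qquad \psi_a\,s,\qquad (f|a)\,s,\qquad -k(S\phi^a)\,s,
\]
respectively, and set $J=\iota-\psi D$.

\begin{lemma}\label{lem:master}
We have $D^2=0$ and
\begin{equation}\label{master}
QJ=J\pi_-D+\epsilon D+\kappa .
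\end{equation}
\end{lemma}

\begin{proof}
Expanding and using \eqref{Qphi}, we find
\[
D^2(a\otimes s)=\sum_{\alpha,\beta}\Big([u_\alpha,[u_\beta,a]]
-\tfrac12[[u_\alpha,u_\beta],a]\Big)\otimes\omega^{\alpha\beta}s+a\otimes Q^2s.
\]
The sum vanishes by \eqref{omega} and the Jacobi identity, so
$D^2=1\otimes Q^2$. In particular $D^2(h\otimes1)=0$, and hence
\[
0=D^2D(h\otimes1)=\sum_\alpha[h,u_\alpha]\otimes Q^2\phi^\alpha .
\]
The elements $[h,u_\alpha]$ are linearly independent. Thus the derivation $Q^2$
vanishes on $B$, and $D^2=0$.

By the Leibniz rule, \eqref{Qa} and \eqref{Qpsi} say that
$Q\iota=\iota D+\kappa$ and $Q\psi=(J-\epsilon)\pi_+$. Since $\iota D=JD$ and
$\epsilon\pi_+=\epsilon$, we get
\[
QJ=JD+\kappa-J\pi_+D+\epsilon D,
\]
which is \eqref{master}.
\end{proof}

\begin{proposition}
We have $Q^2=0$.
\end{proposition}

\begin{proof}
Let $c=\sum_\alpha u_\alpha\otimes\phi^\alpha$. By \eqref{Qphi},
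$Dc=-\frac12\sum[u_\alpha,u_\beta]\otimes\omega^{\alpha\beta}$, so that
$d=J(c)-\phi^f$. Now $\pi_-Dc=0$, and $\kappa(c)=0$ because $(\n|\n)=0$. Also
$\epsilon Dc=0$ and $Q\phi^f=0$, because $(f|[\n,\n])=0$. Hence $Qd=0$ by
\eqref{master}, and $2Q^2=-\{Qd,\cdot\,\}=0$ by \eqref{jacobi}.
\end{proof}

\begin{definition}
The \emph{supersymmetric $W$-algebra} is $W(\bar\g,f,k)=H(C,Q)$. It inherits
$S$ and all products from $C$.
\end{definition}

\subsection{Building blocks}
For $a\in\p$ set
\[
J_a=J(a\otimes1)=\bar a+E_a,\qquad
E_a=(-1)^a\sum_\alpha\psi_{[u_\alpha,a]}\phi^\alpha .
\]
This is the element $J_{\bar a}$ of \cite{MRS}. Let $\Rc_-$ be the $\C[S]$-span
of the $J_a$ with $a\in\p$ and the $\phi^b$ with $b\in\n_-$. Let $C_-$ be the
span of all products $y_1\cdots y_n$ with $y_i\in\Rc_-$ and $n\geqslant0$.

\begin{proposition}\label{prop:blocks}
The space $\Rc_-\oplus\C\vac$ is closed under the $\Lambda$-bracket, and for
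$a\in\p$ we have
\begin{equation}\label{QJ}
QJ_a=(-1)^a\phi^{[f,a]}-kS\phi^a
+(-1)^{a+1}\sum_\alpha J_{\pi_-[u_\alpha,a]}\,\phi^\alpha .
\end{equation}
Consequently, $C_-$ is a vertex subalgebra of $C$, stable under $S$ and $Q$.
\end{proposition}

\begin{proof}
For $b\in\p$ and $s\in B$ we have $J(b\otimes s)=J_b\,s$, as $\psi_b=0$. So
\eqref{QJ} is the value of \eqref{master} at $a\otimes1$; here we use
$(f|[u_\alpha,a])=-([f,a]|u_\alpha)$, where both sides vanish unless $a$ and
$u_\alpha$ have opposite parities.

Let $a,b\in\p$ and $n\in\n$. The Leibniz rule gives
$\{\psi_n,E_a\}=(-1)^{na+n+1}\psi_{[n,a]}$, that is,
\[
\{E_a,\psi_n\}=-\psi_{[n,a]}.
\]
This also holds for $n\in\p$, when both sides are zero. By \eqref{jacobi} and the
Jacobi identity in $\g$,
\begin{align*}
(-1)^a\{\{E_a,E_b\},\psi_n\}&=\psi_{[[n,b],a]}-(-1)^{ab}\psi_{[[n,a],b]}\\
&=-(-1)^{ab}\psi_{[n,[a,b]]}=(-1)^{ab}\{E_{[a,b]},\psi_n\}.
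\end{align*}
A linear combination of the products $\psi_{u_\alpha}\phi^\beta$ is determined by
its brackets with the $\psi_n$. Hence $\{E_a,E_b\}=(-1)^{a(b+1)}E_{[a,b]}$, and
by \eqref{classical}
\[
[J_{a\,\Lambda}\,J_b]=(-1)^{a(b+1)}J_{[a,b]}+k\chi(a|b).
\]
Finally, $[J_{a\,\Lambda}\,\phi^\beta]=\{E_a,\phi^\beta\}$ is a linear
combination of the $\phi^\alpha$, and $[\phi^\alpha{}_\Lambda\,\phi^\beta]=0$.
This proves the first assertion.

By the commutator formula, $C_-$ is then stable under all modes of elements of
$\Rc_-$, so it is the vertex subalgebra which they generate. It is stable under
$S$ by its definition, and under $Q$ by \eqref{Qphi} and \eqref{QJ}.
\end{proof}

Give $C$ three gradings, called \emph{weight}, \emph{degree} and \emph{ghost
number}, by the following table, where $a\in\g(j)$:
\[
\begin{array}{l|cccc}
 & \bar a & \psi_a & \phi^a & S\\ \hline
\text{weight} & \frac12-j & \frac12-j & -j & \frac12\\[2pt]
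\text{degree} & j & j-\frac12 & j+\frac12 & 0\\[2pt]
\text{ghost number} & 0 & -1 & 1 & 0
\end{array}
\]
The defining brackets are homogeneous, so all three gradings are additive for the
normally ordered product. The element $J_a$ has the same gradings as $\bar a$.
The operator $Q$ preserves weight and raises ghost number by one. The generators
of $C_-$ have positive weights, so its weight spaces are finite-dimensional.

Write $F^tC_-^i[\Delta]$ for the span of the homogeneous elements of $C_-$ of
degree $\geqslant t$, ghost number $i$ and weight $\Delta$. Formula \eqref{QJ}
gives
\begin{equation}\label{lead}
QJ_a-(-1)^a\phi^{[f,a]}\in F^{j+\frac12}C^1_-[\tfrac12-j]
\qquad\text{for}\quad a\in\g(j),\ j\leqslant0,
\end{equation}
while $\phi^{[f,a]}$ has degree $j$.

\subsection{Generators}\label{subsec:gen}
Let $v_1,\dots,v_r$ be a basis of $\Ker\ad f$. Write $v_i\in\g(j_i)$ and
$\Delta_i=\frac12-j_i$. By \eqref{good} we can choose a homogeneous complement
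$\q$ of $\Ker\ad f$ in $\p$, and then $\ad f:\q\to\n_-$ is bijective. Set
\[
X_+=\C[S]\,\{\psi_n\mid n\in\n\},\qquad X_-=\C[S]\,\{J_x\mid x\in\q\}.
\]
With $m\geqslant0$ and $x$ running over a basis of $\q$, consider the families
\[
\Bc_+=\{S^m\psi_{u_\alpha},\ QS^m\psi_{u_\alpha}\},\qquad
\Bc_-=\{S^mJ_x,\ S^m\phi^{[f,x]},\ S^mJ_{v_i}\}.
\]
Order their union in any way. By a \emph{lift} of an ordered monomial
$y_1\cdots y_n$ we mean the average of the products
$\pm y_{\tau(1)}\cdots y_{\tau(n)}$ over some nonempty set of permutations
$\tau$, with signs as in the definition of $\sigma$.

\begin{lemma}\label{lem:pbw}
Choose a lift of each ordered monomial in $\Bc_+\cup\Bc_-$. These lifts form a
basis of $C$, and the lifts of the monomials in $\Bc_-$ form a basis of $C_-$.
In particular, the map $\sigma:K(X_+)\otimes C_-\to C$ is bijective.
\end{lemma}

\begin{proof}
Filter $C$ by the length of products in the factor $V(\Rc_\cur)$. The associated
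graded space is $\Sym(\Rc_\cur\oplus\Rc_\ch)$. An element $y\in\Bc_+\cup\Bc_-$
either lies in $\Rc_\ch$ or has the form $\pm S^m\bar a+y'$ with
$y'\in V(\Rc_\ch)$; see \eqref{Qpsi}. Accordingly, $y_{(-1)}$ induces
multiplication by $y$ or by $\pm S^m\bar a$ on the graded space. These symbols
form a basis of $\Rc_\cur\oplus\Rc_\ch$. So the symbols of the lifts are the
monomials in that basis, and the lifts form a basis of $C$.

By \eqref{comm} and Proposition~\ref{prop:blocks}, the operators $y_{(-1)}$ with
$y\in\Rc_-$ form a Lie superalgebra. Thus reordering a product of elements of
$\Bc_-$ changes it, apart from the sign, by shorter products of the same kind,
and a product with a repeated odd factor is a combination of shorter ones. By
induction on the length, the lifts of the monomials in $\Bc_-$ span $C_-$.

Finally, up to sign, $\sigma$ takes a monomial of $K(X_+)$ tensored with an
ordered monomial in $\Bc_-$ to a lift of the combined monomial.
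\end{proof}

In particular, $C_-$ is the algebra denoted by $V(\Rc_-)$ in \cite{MRS}, and
$F^t$ is the filtration used there. Now take arbitrary elements
\begin{equation}\label{w}
w_i=J_{v_i}+A_i,\qquad A_i\in F^{j_i+\frac12}C^0_-[\Delta_i],\qquad
i=1,\dots,r,
\end{equation}
with $A_i$ of the same parity as $J_{v_i}$. Let $M$ be the span of the ordered
monomials in the $S^mw_i$. Assign to each such monomial the three gradings of
the corresponding monomial in the $S^mJ_{v_i}$. For homogeneous $y\in X_-$,
assign to $\delta y$ the weight and degree of $y$, and ghost number one.

\begin{lemma}\label{lem:change}
The ordered monomials in the $S^mw_i$ are linearly independent, and
$\sigma:K(X_-)\otimes M\to C_-$ is bijective. Both $\sigma$ and $\sigma^{-1}$
preserve weight, ghost number and the filtration $F^t$.
\end{lemma}

\begin{proof}
By \eqref{lead} and \eqref{w}, the components of lowest degree of $S^mJ_x$,
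$QS^mJ_x$ and $S^mw_i$ are, up to signs, the elements of $\Bc_-$. Hence
$\sigma$ takes each monomial to a lift of the corresponding monomial in $\Bc_-$,
up to sign, plus terms of higher degree with the same weight and ghost number.
These lifts form a homogeneous basis of $C_-$ by Lemma~\ref{lem:pbw}. So on each
finite-dimensional weight space, $\sigma$ is given by a triangular matrix with
diagonal entries $\pm1$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\in\C$, and let $v_1,\dots,v_r$ be a homogeneous basis of $\Ker\ad f$ with
$v_i\in\g(j_i)$.
\begin{enumerate}
\item As a differential algebra, $W(\bar\g,f,k)$ is freely generated by
$r=\dim\Ker\ad f$ elements.
\item These elements can be taken to be the classes of cocycles
\[
w_i=J_{v_i}+A_i,\qquad A_i\in F^{j_i+\frac12}C^0_-[\tfrac12-j_i].
\]
\item If $M$ is the span of the ordered monomials in the $S^mw_i$, taken with
the zero differential, then there is an isomorphism of complexes
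\[
C\simeq K(X_+)\otimes K(X_-)\otimes M .
\]
In particular, the cohomology of $C$ is concentrated in ghost number zero.
\end{enumerate}
\end{theorem}

\begin{proof}
We construct the cocycles by induction on the weight. Fix $i$, and suppose that
cocycles $w_l$ of the form \eqref{w} have been found for all $l$ with
$\Delta_l<\Delta_i$. For the other indices put $w_l=J_{v_l}$ for the moment, and
apply Lemma~\ref{lem:change} to this family. Let $M'\subset M$ be the span of the
monomials of weight less than $\Delta_i$. These involve only the cocycles
already found, so $QM'=0$.

Since $[f,v_i]=0$, relation \eqref{lead} shows that the element
$z=\sigma^{-1}(QJ_{v_i})$ has weight $\Delta_i$ and ghost number one, and lies in
$F^{j_i+\frac12}$. Every monomial of $z$ therefore contains a factor from
$\delta X_-$, and this factor has positive weight. It follows that
\[
z\in K(X_-)\otimes M'\qquad\text{and}\qquad z_0=0 .
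\]
On $K(X_-)\otimes M'$ the map $\sigma$ is an injective map of complexes, by
Lemma~\ref{lem:pairs}(1). As $Q\sigma z=Q^2J_{v_i}=0$, we get $\partial z=0$. By
Lemma~\ref{lem:pairs}(2), the element
\[
A_i=-\sigma\Big(\sum_{n\geqslant1}\frac1n\,\eta z_n\Big)
\]
satisfies $QA_i=-QJ_{v_i}$. The odd operator $\eta$ preserves weight and degree
and lowers ghost number by one. So $w_i=J_{v_i}+A_i$ is a cocycle of the form
\eqref{w}, and the induction is complete.

Now form $M$ from the cocycles $w_1,\dots,w_r$, so that $QM=0$. By
Lemmas~\ref{lem:pairs}, \ref{lem:pbw} and \ref{lem:change}, the maps
\[
K(X_-)\otimes M\to C_-\qquad\text{and}\qquad K(X_+)\otimes C_-\to C
\]
are isomorphisms of complexes. This gives the isomorphism in (3). By
Lemma~\ref{lem:pairs}, the inclusions $M\subset C_-\subset C$ induce isomorphisms
in cohomology. Thus the classes of the ordered monomials in the $S^mw_i$ form a
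basis of $W(\bar\g,f,k)$, which proves the remaining assertions.
\end{proof}

\begin{remark}
Parts (1) and (2) are \cite[Thm.~4.11]{MRS}, where the leading term $J_{v_i}$ is
denoted by the corresponding element of $\g$. We have not assumed $\g$ to be
simple, so the theorem applies directly to the case $\g=\mathfrak{gl}(n+1|n)$
studied in \cite[Sec.~5]{MRS}.
\end{remark}

\end{document}
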